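\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{Shifting Demand: A Short Proof of\\ Buyer-Optimal Learning Under Disagreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \citet{L} characterizes buyer-optimal learning when the seller may price
against any belief in an entropy ball around the buyer's signal distribution. I give a
short, direct proof of this characterization, with and without production costs. Any
demand curve, once shifted left by the surplus lost at its worst-case price, satisfies
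the seller's incentive constraints for full trade. Integrating these constraints bounds
the buyer's payoff from every information structure, and the bound is attained.
\end{abstract}

\section{Introduction}

This paper revisits a buyer who chooses what to learn about her value while fearing that
the seller will misjudge the resulting demand. In the model of \citet{L}, the seller may
hold any belief within Kullback-Leibler divergence $\eta$ of the buyer's signal
distribution. The main result there is that, with no production cost, optimal learning
yields full trade and can be taken to be a transformed equal-revenue distribution. With
a positive cost, the same form appears conditional on trade, at a higher level of
disagreement. I prove both statements in full.

The difficulty is to rule out that the buyer gains by giving up some trade. When
$\eta=0$, \citet{RS} do so by passing to a full-trade outcome with the same seller
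profit. Libgober shows by example that no such outcome need exist when $\eta>0$. He
therefore solves an auxiliary problem, which minimizes the seller's highest perceived
profit, and shows that any improvement on its solution would violate Bayes plausibility
at a point where the auxiliary constraint binds. For positive costs, he applies that
result to a conditional prior to narrow down the candidates, and then optimizes among
them using a second bound.

My approach holds fixed the \emph{buyer's} payoff. Take any demand curve, and let
$\delta$ be the surplus lost at the highest price the seller might charge. Moving the
price and the demand above it to the left by $\delta$ leaves the buyer's surplus
unchanged. A single chain of inequalities shows that the shifted demand deters all higher
prices under all admissible beliefs. Integration then gives a sharp upper bound that
applies directly to \emph{every} information structure. This removes the auxiliary
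problem, the comparison with a hypothetical improvement, and the case analysis that
locates the binding point. With costs, the same integration produces the final program
at once, so conditional priors and the preliminary replacement are not needed either.

\subsection{Related Literature}

The closest work is \citet{L}, which contains the only earlier proof I know of. The
model, both theorems and the optimal distributions are his. So are the entropy
calculations in Lemmas \ref{lem:event} and \ref{lem:cond}, which I reprove. The
inequality in Lemma \ref{lem:shift} has the same form as his ``price inducibility''
claim, and I borrow from that claim the reweighted belief and the bound on revenue by a
truncated mean. He states it for a hypothetical improvement, in terms of the auxiliary
optimum. What is new here is to state it for each distribution in terms of its own
worst-case price, to derive it in one line, and to show that in this form it does the
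work of the steps listed above.

The remaining ideas are familiar. Entropy balls as a model of robustness follow
\citet{HS}. Bounding buyer surplus through a pointwise bound on demand goes back to
\citet{RS} and \citet{CS}. Describing information by a convex function lying between its
no-information and full-information counterparts follows \citet{GK}.

\section{Model}

The buyer's value $v$ has a continuous distribution $F$ with support $[0,1]$ and mean
$\mu$. The seller's cost is $c\in[0,1]$. The buyer chooses the distribution $G$ of her
posterior mean $s$ and buys when $s$ is at least the price. Her surplus at price $x$ is
\[
S_G(x)=\EE_G[(s-x)^+]=\int_x^\infty \PP_G[s\ge t]\,dt .
\]
She may choose any \emph{Bayes plausible} $G$, meaning any distribution on $[0,1]$ with
mean $\mu$ and $S_G\le S_F$. These are exactly the distributions of posterior means that
information structures induce \citep{GK}. On $[0,1]$, the function
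$S_F(x)=\mu-x+\int_0^xF(s)\,ds$ is strictly decreasing, and it vanishes from $1$ onward.

A seller who believes that $s\sim H$ charges
\[
p_c(H)=\min\argmax_{p\in[c,1]}\ (p-c)\,\PP_H[s\ge p].
\]
For $\theta\in[0,\infty]$, let $\BB_\theta(G)$ be the set of $H$ whose Kullback-Leibler
divergence $D_{KL}(H\|G)$ is finite and at most $\theta$. Every such $H$ is absolutely
continuous with respect to $G$. Fix $\eta\in[0,\infty)$ and call the beliefs in
$\BB_\eta(G)$ \emph{admissible}. The buyer maximizes
\[
U(G)=\inf_{H\in\BB_\eta(G)}S_G\big(p_c(H)\big).
\]

\subsection{Discussion}

Since $S_G$ is continuous and nonincreasing, $U(G)$ is the value of $S_G$ at the
\emph{worst-case price} $\sup_{H\in\BB_\eta(G)}p_c(H)$. I never need this supremum to be
attained.

About divergence I use only its nonnegativity and the chain rule \citep{CT}. Write
$d_{KL}(x\|y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$ for the Bernoulli divergence. If
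$H$ is absolutely continuous with respect to $G$, $A$ is an event and $h=\PP_H[A]$, then
\begin{equation}\label{eq:chain}
D_{KL}(H\|G)=d_{KL}\big(h\,\|\,\PP_G[A]\big)+hD_{KL}(H_A\|G_A)
+(1-h)D_{KL}(H_{A^c}\|G_{A^c}).
\end{equation}
Here subscripts denote conditioning, and terms with zero weight are omitted.

\section{Main Result and Proof Idea}

The solution is expressed through the following function from \citet{L}.

\begin{definition}
For $\theta\in[0,\infty]$ and $x\in(0,1)$, the \emph{disagreement inversion}
$I_\theta(x)$ is the unique $y\in[0,x]$ with $d_{KL}(x\|y)=\theta$. Set $I_\theta(0)=0$.
\end{definition}

\noindent Thus $I_\infty=0$. For finite $\theta$, $I_\theta$ is positive and strictly
increasing on $(0,1)$. Moreover, $I_\theta(x)$ is jointly continuous in
$(\theta,x)$.\footnote{On $0\le y\le x$ with $0<x<1$, the function $e^{-d_{KL}(x\|y)}$
is continuous, increases strictly from $0$ to $1$ in $y$, and decreases strictly in $x$
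when $y>0$. This gives existence, uniqueness, positivity and monotonicity. It also shows
that the bounded function $I$ has a closed graph, and so is continuous. Continuity at
$x=0$ follows from $I_\theta(x)\le x$. The value at $x=1$ is never used.}

\begin{theorem}[$c=0$]
There are $0<r^*\le B^*\le1$ such that the distribution with support $[r^*,B^*]$ and
\[
\PP_G[s\ge p]=I_\eta(r^*/p),\qquad r^*<p\le B^*,
\]
is buyer-optimal. Under every buyer-optimal distribution, all admissible beliefs lead to
the price $r^*$, and trade has probability one.
\end{theorem}

\noindent The proof starts by splitting the signal at the worst-case price $\bar p$:
\[
s=\min\{s,\bar p\}+(s-\bar p)^+ .
\]
The second term has mean $U(G)$. So if $r$ is the mean of the first term, then
$U(G)=\mu-r$, as if the buyer always traded at price $r$. The difference
$\delta=\bar p-r$ is the surplus $\EE_G[(\bar p-s)^+]$ she would lose by always buying
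at $\bar p$. Step One shows that demand shifted left by $\delta$ supports the price $r$.

\subsection{Proving the $c=0$ Theorem}

\noindent\textbf{Step One: Shift the Demand Curve.} The two lemmas in this step do not
involve the prior. They hold for any distribution $K$ on $[0,1]$ with positive mean and
any $\theta\in[0,\infty]$. The first is a routine consequence of \eqref{eq:chain},
proved in Section \ref{sec:proofs}.

\begin{lemma}[Inflating an Event]\label{lem:event}
\emph{(a)} Let $A$ be an event and $x\in(0,1)$. Some $H\in\BB_\theta(K)$ has
$\PP_H[A]>x$ if and only if $\PP_K[A]>I_\theta(x)$. In that case, $H$ can be taken
proportional to $K$ outside $A$.

\emph{(b)} If $K$ has no mass below $r>0$ and $\PP_K[s\ge t]\le I_\theta(r/t)$ for all
$t>r$, then $p_0(H)=r$ for all $H\in\BB_\theta(K)$.
\end{lemma}

\begin{lemma}[Shifting Demand]\label{lem:shift}
Let
\[
\bar p=\sup_{H\in\BB_\theta(K)}p_0(H),\qquad r=\EE_K[\min\{s,\bar p\}],\qquad
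\delta=\bar p-r .
\]
Then $r>0$, $\delta\ge0$, and
\begin{equation}\label{eq:shift}
\PP_K[s\ge t+\delta]\le I_\theta(r/t)\qquad\text{for all }t>r .
\end{equation}
If $\delta=0$, then $K$ has no mass below $r$ and $p_0(H)=r$ for all
$H\in\BB_\theta(K)$.
\end{lemma}

\begin{proof}
Since $K$ has positive mean, $\bar p\ge p_0(K)>0$ and $0<r\le\bar p$. Suppose
\eqref{eq:shift} fails at $t$, so that $p=t+\delta$ lies in $(\bar p,1]$. Lemma
\ref{lem:event}(a) gives $H\in\BB_\theta(K)$, proportional to $K$ on $\{s<p\}$, with
$h=\PP_H[s\ge p]>r/t$. The seller's price $q=p_0(H)$ is at most $\bar p$, so
\[
(t+\delta)h\ \le\ q\,\PP_H[s\ge q]\ \le\ \EE_H[\min\{s,\bar p\}]
\ \le\ h\bar p+(1-h)r\ =\ r+\delta h .
\]
The first inequality is the optimality of $q$. The second holds because
$q\mathbf 1[s\ge q]\le\min\{s,\bar p\}$. For the third, $\min\{s,\bar p\}$ takes its
largest value on $\{s\ge p\}$, so its $K$-mean conditional on $s<p$ is at most $r$.
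Cancelling $\delta h$ gives $th\le r$, a contradiction.

If $\delta=0$, then $s\ge\bar p=r$ almost surely, and Lemma \ref{lem:event}(b) applies.
\end{proof}

\noindent\textbf{Step Two: Integrate.} For $r\in[0,\mu]$, define
\[
V(r)=\min_{x\in[r,1]}\Big\{S_F(x)+\int_r^xI_\eta(r/t)\,dt\Big\}.
\]
This function is continuous, with $V(0)=0$ and $V(\mu)\ge0$. So there is a smallest
$r^*$ with $V(r^*)\ge\mu-r^*$. It is positive and satisfies $V(r^*)=\mu-r^*$.

Take any Bayes plausible $G$ and apply Lemma \ref{lem:shift} with
$(K,\theta)=(G,\eta)$. Then $U(G)=S_G(r+\delta)=\mu-r$, and for every $x\in[r,1]$,
\begin{equation}\label{eq:int}
\mu-r=S_G(x+\delta)+\int_r^x\PP_G[s\ge t+\delta]\,dt
\ \le\ S_F(x)+\int_r^xI_\eta(r/t)\,dt .
\end{equation}
Hence $V(r)\ge\mu-r$. It follows that $r\ge r^*$, that is, $U(G)\le\mu-r^*$.

\medskip
\noindent\textbf{Step Three: Attain the Bound.} Taking $x=1$ in $V(r^*)$ shows that
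$\int_{r^*}^{B^*}I_\eta(r^*/t)\,dt=\mu-r^*$ for some $B^*\in[r^*,1]$. Let $G^*$ be the
distribution for which $\PP_{G^*}[s\ge t]$ equals $1$ up to $r^*$, equals
$I_\eta(r^*/t)$ on $(r^*,B^*]$, and equals $0$ beyond. Its mean is $\mu$ and its support
is $[r^*,B^*]$. On that interval,
\[
S_{G^*}(x)=\mu-r^*-\int_{r^*}^xI_\eta(r^*/t)\,dt\le S_F(x),
\]
because $V(r^*)=\mu-r^*$. Elsewhere $S_{G^*}(x)=(\mu-x)^+\le S_F(x)$. So $G^*$ is Bayes
plausible. By Lemma \ref{lem:event}(b), $U(G^*)=\mu-r^*$, and $G^*$ is optimal.

Finally, let $G$ be any optimum, so that $r=r^*$. If $\delta>0$, then \eqref{eq:int} is
strict for every $x$. Indeed, for $x<1$ we have
$S_G(x+\delta)\le S_F(x+\delta)<S_F(x)$, and for $x=1$ the left integrand vanishes on
$(1-\delta,1]$ while the right one is positive. This contradicts $V(r^*)=\mu-r^*$. So
$\delta=0$, and Lemma \ref{lem:shift} gives full trade at price $r^*$ under every
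admissible belief. \qed

\subsection{Generalizing to $c>0$}

With a positive cost, the price depends only on the seller's belief conditional on
$s>c$. Write $H^+$ for the distribution of $s-c$ under $H$ conditional on this event.
Let
\[
\eta^*(\alpha)=-\log\frac{e^{-\eta}-1+\alpha}{\alpha}\quad\text{if }\alpha>1-e^{-\eta},
\qquad \eta^*(\alpha)=\infty\quad\text{otherwise}.
\]

\begin{lemma}[Conditioning]\label{lem:cond}
Let $\alpha=\PP_G[s>c]>0$. As $H$ ranges over the admissible beliefs with
$\PP_H[s>c]>0$, the distribution $H^+$ ranges over exactly $\BB_{\eta^*(\alpha)}(G^+)$,
and $p_c(H)=c+p_0(H^+)$. If $\alpha>1-e^{-\eta}$, there are no other admissible beliefs.
\end{lemma}

For $\alpha\in[0,1]$ and $r\ge0$, define a demand curve in terms of the markup $t$, and
an associated bound on total surplus:\footnote{Expanding $S_F$ and splitting the
integral at $r$ gives the formula for $\Gamma_\eta$ in \citet{L}. He sets
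$\Gamma_\eta=0$ when $\alpha\le1-e^{-\eta}$. For such $\alpha$,
$\Gamma_\eta-\alpha r\le0$ under either convention (see \eqref{eq:top}), so the
difference does not affect the theorem.}
\begin{align*}
Q_{\alpha,r}(t)&=\begin{cases}\alpha & t\le r,\\
\alpha I_{\eta^*(\alpha)}(r/t) & t>r,\end{cases}\\[1mm]
\Gamma_\eta(\alpha,r)&=\min_{x\in[-c,1-c]}
\Big\{S_F(c+x)+\int_0^xQ_{\alpha,r}(t)\,dt\Big\}.
\end{align*}
Let $\bar c=\EE[v\mid v\ge F^{-1}(e^{-\eta})]$ if $\eta>0$, and $\bar c=1$ if $\eta=0$.

\begin{theorem}[$c>0$]
The buyer can guarantee positive surplus exactly when $c<\bar c$. In that case her
maximal surplus is
\begin{equation}\label{eq:prog}
\max_{\alpha,r}\ \big[\Gamma_\eta(\alpha,r)-\alpha r\big]
\quad\text{subject to}\quad\Gamma_\eta(\alpha,r)\ge\max\{\mu-c,\alpha r\},
\end{equation}
and the following hold.
\begin{enumerate}
\item[(i)] Under every buyer-optimal $G$, all admissible beliefs lead to the same price
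$c+r^*$, and trade occurs exactly when $s>c$. The probability $\alpha^*=\PP_G[s>c]$ and
the conditional profit $r^*$ solve \eqref{eq:prog}.
\item[(ii)] Every solution $(\alpha^*,r^*)$ arises from a buyer-optimal $G$ that puts
probability $1-\alpha^*$ on one no-trade signal and, conditional on $s>c$, has support
$[c+r^*,c+B^*]$ for some $B^*$, with
\[
\PP_G[s\ge p\mid s>c]=I_{\eta^*(\alpha^*)}\Big(\frac{r^*}{p-c}\Big),
\qquad c+r^*<p\le c+B^* .
\]
\end{enumerate}
\end{theorem}

\noindent The proof, in Section \ref{sec:proofs}, follows the same plan and does not
invoke the $c=0$ theorem. Applying Lemma \ref{lem:shift} to $G^+$ and integrating bounds
$U(G)$ by \eqref{eq:prog}. The bound is attained by the distribution whose surplus
function is the upper envelope of $\mu-c-x$, $\Gamma_\eta-\int_0^xQ_{\alpha,r}$ and $0$.

\section{Additional Discussion and Results}

Lemma \ref{lem:shift} shows that a replacement argument does survive disagreement, once
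it preserves the buyer's payoff rather than the seller's.

\begin{corollary}
Let $c=0$, let $G$ be Bayes plausible, and take $\bar p$, $r$ and $\delta$ from Lemma
\ref{lem:shift} with $(K,\theta)=(G,\eta)$. The distribution $G'$ of $r+(s-\bar p)^+$ is
Bayes plausible, induces full trade at price $r$ under every admissible belief, and has
$U(G')=U(G)$.
\end{corollary}

\noindent To see this, note that $S_{G'}(x)$ equals $\mu-x$ for $x\le r$ and
$S_G(x+\delta)$ for $x\ge r$, and both are at most $S_F(x)$. The claim about the price
follows from \eqref{eq:shift} and Lemma \ref{lem:event}(b), and then $U(G')=\mu-r$.

Example 1 of \citet{L} illustrates the difference. It has a uniform prior, $\eta=.1$,
and signals $.25,.45,.7,.9$ with probabilities $.4,.2,.25,.15$. He computes a worst-case
price of $.7$, buyer surplus of $.03$ and profit of $.28$, and shows that full trade is
incompatible with so low a profit. The corollary replaces these signals by $.47$ and
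$.67$, with probabilities $.85$ and $.15$. The buyer still obtains $.03$, and the whole
efficiency gain goes to the seller.

\section{Detailed Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:event}]
(a) Let $y=\PP_K[A]$. If $y=0$, both conditions fail. If $y>x$, both hold, with $H=K$.
Suppose $0<y\le x$. By \eqref{eq:chain}, the least divergence of a belief that gives $A$
probability $h$ is $d_{KL}(h\|y)$, attained by $hK_A+(1-h)K_{A^c}$. This is finite,
continuous and strictly increasing in $h\in[y,1]$. So some $h>x$ is attainable if and
only if $d_{KL}(x\|y)<\theta$, that is, if and only if $y>I_\theta(x)$.

(b) By absolute continuity, the price $r$ earns $r$ under every $H\in\BB_\theta(K)$.
Lower prices earn less, and by (a) any $t>r$ earns at most $t\cdot r/t=r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
Let $a=\PP_H[s>c]>0$ and $k=D_{KL}(H^+\|G^+)$. By \eqref{eq:chain}, admissibility
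requires $k<\infty$. For such $k$, put $Z=1-\alpha+\alpha e^{-k}$. Then
\[
D_{KL}(H\|G)\ \ge\ d_{KL}(a\|\alpha)+ak\ =\ d_{KL}(a\,\|\,\alpha e^{-k}/Z)-\log Z
\ \ge\ -\log Z .
\]
Both inequalities are equalities when $H$ is proportional to $G$ on $\{s\le c\}$ and
$a=\alpha e^{-k}/Z$. So a given $H^+$ comes from an admissible belief exactly when
$k<\infty$ and $Z\ge e^{-\eta}$, and the latter condition says $k\le\eta^*(\alpha)$. A
markup $t\ge0$ earns $a$ times the revenue of price $t$ under $H^+$, which gives the
formula for $p_c(H)$. Lastly, a belief with $a=0$ has divergence at least
$-\log(1-\alpha)$, which exceeds $\eta$ when $\alpha>1-e^{-\eta}$.
\end{proof}

\begin{proof}[Proof of the $c>0$ Theorem]
Write $W(\alpha,r)=\Gamma_\eta(\alpha,r)-\alpha r$, and call $(\alpha,r)$
\emph{feasible} if it meets the constraint in \eqref{eq:prog}. Taking $x=1-c$ gives
$W(\alpha,r)\le\int_r^{1-c}Q_{\alpha,r}(t)\,dt$, so
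\begin{equation}\label{eq:top}
W(\alpha,r)>0\quad\Longrightarrow\quad\alpha>1-e^{-\eta}\ \text{ and }\ 0<r<1-c .
\end{equation}
The map $\eta^*:(0,1]\to[0,\infty]$ is continuous and $0\le Q_{\alpha,r}\le\alpha$. By
bounded convergence, $\int_0^xQ_{\alpha,r}$ is continuous in $(\alpha,r,x)$, and so
$\Gamma_\eta$ is continuous.

Let $m(\alpha)=\EE[v\mid v\ge F^{-1}(1-\alpha)]$, with $m(0)=1$. This is the largest
conditional mean of $v$ on an event of probability $\alpha$. It is continuous and
strictly decreasing, and $\bar c=m(1-e^{-\eta})$.

\medskip
\noindent\emph{The upper bound.} Let $G$ be Bayes plausible and $\alpha=\PP_G[s>c]$. If
$\alpha=0$, then $U(G)=0$. Otherwise, take $r$ and $\delta$ from Lemma \ref{lem:shift}
with $(K,\theta)=(G^+,\eta^*(\alpha))$. Beliefs with no mass above $c$ lead to the price
$c$, so by Lemma \ref{lem:cond} the worst-case price is $c+r+\delta$. With $T=S_G(c)$,
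the definition of $r$ gives
\[
U(G)=S_G(c+r+\delta)=T-\alpha r .
\]
In particular, $T\ge\max\{\mu-c,\alpha r\}$. Since $T/\alpha=\EE[v\mid s>c]-c$, we also
have
\begin{equation}\label{eq:m}
0<r\le m(\alpha)-c<1-c .
\end{equation}
For $x\in[-c,r]$,
\begin{equation}\label{eq:low}
T-\alpha x=\EE_G\big[(s-c-x)\mathbf 1[s>c]\big]\le S_F(c+x).
\end{equation}
For $x\in[r,1-c]$, integrating \eqref{eq:shift} gives
\begin{equation}\label{eq:high}
\begin{split}
T-\alpha r&=S_G(c+x+\delta)+\int_r^x\PP_G[s\ge c+t+\delta]\,dt\\
&\le S_F(c+x)+\int_r^xQ_{\alpha,r}(t)\,dt .
\end{split}
\end{equation}
Together these say that $T\le\Gamma_\eta(\alpha,r)$. Hence $(\alpha,r)$ is feasible and
$U(G)\le W(\alpha,r)$.

\medskip
\noindent\emph{Slack.} Suppose in addition that $\alpha>1-e^{-\eta}$, and that either
$\delta>0$ or $U(G)=0$. Then \eqref{eq:high} is strict on all of $[r,1-c]$. If
$\delta>0$, the reason is the one given for \eqref{eq:int} in Step Three. If $U(G)=0$,
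the left side is zero, while the right side is positive because $r<1-c$. By continuity
and compactness, for $r'$ slightly below $r$ we have
$T\le S_F(c+x)+\int_0^xQ_{\alpha,r'}$ on $[r',1-c]$. By \eqref{eq:low}, the same holds
on $[-c,r']$. So $(\alpha,r')$ is feasible and $W(\alpha,r')\ge T-\alpha r'>U(G)$.

\medskip
\noindent\emph{Attainment.} Let $(\alpha,r)$ be any feasible pair with $W(\alpha,r)>0$,
so that \eqref{eq:top} applies. On $[-c,1-c]$, define
\[
L(x)=\mu-c-x,\qquad M(x)=\Gamma_\eta(\alpha,r)-\int_0^xQ_{\alpha,r}(t)\,dt .
\]
Both are at most $S_F(c+x)$. Since $M(-c)\le S_F(0)=L(-c)$ and $M(0)\ge L(0)$, they
agree at some $\lambda\in[-c,0]$. Since $M(r)>0\ge M(1-c)$, $M$ vanishes at some
$B\in(r,1-c]$. Define $G$ by the nonincreasing, left-continuous demand curve
\[
\PP_G[s\ge c+t]=\begin{cases}1&t\le\lambda,\\ Q_{\alpha,r}(t)&\lambda<t\le B,\\
0&t>B.\end{cases}
\]
On these three ranges, $S_G(c+\cdot)$ equals $L$, $M$ and $0$ respectively. Thus
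$S_G\le S_F$ and $S_G(0)=\mu$, so $G$ is Bayes plausible. It has the form in (ii), with
no-trade signal $c+\lambda$. By Lemmas \ref{lem:event}(b) and \ref{lem:cond}, every
admissible belief leads to the price $c+r$. Hence $U(G)=M(r)=W(\alpha,r)$.

\medskip
\noindent\emph{Conclusion.} If some $G$ has $U(G)>0$, then its pair has
$W(\alpha,r)>0$, and \eqref{eq:top} and \eqref{eq:m} give $c<m(\alpha)<\bar c$.

Conversely, let $c<\bar c$, and pick $a\in(1-e^{-\eta},1)$ with $m(a)>c$. Revealing
whether $v\ge F^{-1}(1-a)$ gives a $G$ with $\alpha\ge a$. Then some feasible pair has
$W>0$: by the upper bound if $U(G)>0$, and by the slack argument if $U(G)=0$. By
\eqref{eq:top}, the program may be restricted to the compact set of feasible pairs with
$r\le1-c$, so its maximum is attained and positive. The upper bound and the attainment
argument show that this maximum is the buyer's value, and they prove (ii).

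For any optimal $G$, the upper bound shows that its pair $(\alpha,r)$ solves
\eqref{eq:prog}. Then $\alpha>1-e^{-\eta}$ by \eqref{eq:top}, and the slack argument
forces $\delta=0$. Lemmas \ref{lem:shift} and \ref{lem:cond} now give (i).
\end{proof}

\end{document}
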